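# The Wisdom of the Crowd without Full Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal who does not know the information structure wants to learn which of $L$ states is true. Chen, Mueller-Frank and Pai showed that she can do so from everyone's beliefs and $L$ agents' expectations of the average belief, provided that beliefs have full rank. We remove the rank condition and the requirement that signal distributions be mutually absolutely continuous. Our procedure asks the same questions, needs at most $L$ second-order reports, and allows heterogeneous, correlated signals. With conditionally independent signals it needs no further assumption: it learns the state if and only if an observer who knows the information structure and sees every signal does. In the worst case any procedure needs at least $\lfloor (L-3)/2\rfloor$ second-order reports. For generic conditionally i.i.d. finite signals, one number from one agent is enough.

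## 1. Introduction

A large population may collectively know the answer to a question, and yet its beliefs may not reveal that answer to an outsider. The same distribution of posteriors can arise in different states under different priors (Prelec, Seung and McCoy, 2017; Arieli, Babichenko and Smorodinsky, 2020). One remedy is to ask agents what they expect others to believe.

Chen, Mueller-Frank and Pai (2021, henceforth CMP) use an especially simple question of this kind: what do you expect the average belief to be? Their Theorem 1 says that Population-Mean-Based Aggregation (PMBA), which puts this question to $L$ agents, recovers the state in probability under four conditions:

- (C1) each agent's signal distributions in the different states are mutually absolutely continuous;
- (C2) signals have limited correlation given the state;
- (C3) the limiting average belief differs across states;
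- (C4) the support of each agent's belief contains $L$ linearly independent vectors.

PMBA inverts a matrix of $L$ beliefs, so it relies on (C4). That condition fails whenever an agent has fewer signals than there are states. Condition (C3) fails when informed agents are rare or signals grow weak, even if the pooled signals determine the state. Known methods for the case of few signals assume identically distributed agents and require much richer reports (Section 5).

We ask which of these conditions the problem itself requires.

### 1.1. Summary of Model and Results

We keep CMP's model and their two questions.

1. **No rank condition.** Theorem 1 shows that (C1) and (C4) can both be deleted. Condition (C2) can be weakened to a law of large numbers, and the average beliefs in (C3) need not converge.
2. **No loss from ignorance under independence.** Theorem 2 shows that, for conditionally independent signals, the same procedure learns the state whenever it can be learned at all. Proposition 1 shows that this equivalence fails under correlation, and that (C3) cannot then be dropped.
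3. **The number of reports.** The procedure uses at most $L$ second-order reports. Theorem 3 shows that this is optimal up to a factor of two and an additive constant. Proposition 2 shows that a single number suffices generically.

The idea is to test each state without solving for the information structure. Second-order reports reveal, approximately, a linear map on the span of the realized beliefs, however small that span is. A common prior makes the kernel of this map symmetric. Symmetry implies that in state $a$ the population leans toward $a$, relative to any other state $b$, more than it expects to. Two cases escape this comparison. In the first, agents are nearly certain that $b$ is false, and a second inequality rejects $b$. In the second, the typical agent can hardly tell $a$ from $b$. The average belief then reveals the prior odds, which allows a direct test on individual beliefs.

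## 2. Rank-Free Aggregation

### 2.1. General Model and Notation

The state $\omega$ lies in a set $\Omega$ with $L\ge2$ elements, and $\Delta$ is the simplex over $\Omega$. Agent $i=1,2,\dots$ observes a signal $s_i$. The agents share a prior $P$ over states and signals, which the principal does not know. Write $\pi_a=P(\omega=a)>0$. Write $P_a$ and $\mathbb E_a$ for probability and expectation given $\omega=a$, and $P_{i,a}$ for the law of $s_i$ under $P_a$.

Agent $i$'s belief is $\mu_i\in\Delta$, where $\mu_{ia}=P(\omega=a\mid s_i)$. Thus $p_{ia}=\mu_{ia}/\pi_a$ is the density of $P_{i,a}$ with respect to the unconditional law of $s_i$. When the first $n$ agents are surveyed, the average belief and agent $i$'s *second-order report* are
$$\hat\mu=\frac1n\sum_{i\le n}\mu_i,\qquad \alpha_i=\mathbb E[\hat\mu\mid s_i].$$
Let $T$ be the $L\times L$ matrix whose column $a$ is $\bar\mu(a)=\mathbb E_a\hat\mu$, so that $T_{ba}=\mathbb E_a\hat\mu_b$. We suppress the dependence of these objects on $n$.

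Reports are truthful, and $P$ stays fixed as $n$ grows. A procedure *recovers the state* if its output equals $\omega$ with probability tending to one. We set $0/0=0$.

### 2.2. The Procedure

Dependence and informativeness are measured by
$$\gamma_n=\sup \operatorname{Var}_a\Big(\frac1n\sum_{i\le n}f_i(s_i)\Big),\qquad 
\tau_n(a,b)=\frac1n\sum_{i\le n}\mathrm{TV}(P_{i,a},P_{i,b}).$$
The supremum is over states $a$ and measurable functions $f_i$ with values in $[-1,1]$, and TV is total variation distance.

**Assumption 1 (Law of large numbers).** $\gamma_n\to0$.

**Assumption 2 (Separation).** $\liminf_n\tau_n(a,b)>0$ for all $a\ne b$.

Both follow from CMP's conditions. Their condition (C2) requires, for each $\epsilon>0$, a number $n(\epsilon)$ such that for each $i$, all but $n(\epsilon)$ agents $j$ satisfy
$$|P_a(s_i\in E,\,s_j\in E')-P_a(s_i\in E)P_a(s_j\in E')|\le\epsilon\quad\text{for all }a,E,E'.$$

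**Claim 1.** *Condition (C2) implies Assumption 1. If the vectors $\bar\mu(a)$ converge, then their limits for $a$ and $b$ differ if and only if $\liminf_n\tau_n(a,b)>0$, and otherwise $\tau_n(a,b)\to0$. In particular, (C3) implies Assumption 2.*

Fix a deterministic tolerance $\eta_n\to0$ with $\eta_n\ge n^{-1/4}$, and let $k_n=\lceil\eta_n^{-1/3}\rceil$.

> **Procedure 1: Rank-Free PMBA**
>
> 1. Collect $\mu_1,\dots,\mu_n$. Let $\Omega'$ be the set of states to which every agent assigns positive probability.
>
> 2. Ask agent $i$ for $\alpha_i$ if and only if $\mu_i$ is outside the linear span of $\mu_1,\dots,\mu_{i-1}$. Let $V$ be the span of all $n$ beliefs. Let $\hat T:V\to\mathbb R^L$ be the linear map with $\hat T\mu_i=\alpha_i$ for the agents who were asked.
>
> 3. For states $a,b$, compute
> $$D(a,b)=\frac1n\sum_{i\le n}\frac{\mu_{ia}(\hat T\mu_i)_b-\mu_{ib}(\hat T\mu_i)_a}{\mu_{ia}+\mu_{ib}}.$$
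> For $b\in\Omega'$, compute
> $$h(b)=\min\{(\hat Tz)_b:\ z\text{ is a vertex of }V\cap\Delta\text{ with }z_b>0\},$$
> $$\ell(b)=\max\Big\{\max_{a\in\Omega'}D(a,b),\ \ h(b)^2-2L\hat\mu_b\Big\}.$$
> Form the shortlist $R=\{b\in\Omega':\ell(b)\le\min_{\Omega'}\ell+\eta_n\}$.
>
> 4. Say that $a$ *beats* $b$ if
> $$\sum_{i\le k_n}\frac{\mu_{ia}/\hat\mu_a-\mu_{ib}/\hat\mu_b}{\mu_{ia}/\hat\mu_a+\mu_{ib}/\hat\mu_b}>0 .$$
> Output the state in $R$ that beats every other state in $R$. If there is none, output any state in $R$.

The number $\ell(b)$ measures the evidence against $b$. It is nonnegative because $D(b,b)=0$. Its first part compares beliefs with expected beliefs. Its second part rejects a state whose average probability is too small for it to be true. That part is needed because $D$ can vanish when agents are almost perfectly informed.

**Theorem 1.** *Under Assumptions 1 and 2, Procedure 1 recovers the state. It uses $\dim V\le L$ second-order reports.*

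By Claim 1, this gives the conclusion of CMP's Theorem 1 from (C2) and (C3) alone. For example, if signals are conditionally i.i.d. and binary, with a different distribution in each state, two second-order reports suffice however many states there are. The proof is in Appendix A. It shows that the shortlist contains only the true state with probability tending to one, so Step 4 matters only in the next section.

## 3. Aggregation with Weak Signals

### 3.1. Conditionally Independent Signals

Assumption 2 requires that the average agent be informed. An *omniscient observer*, who knows $P$ and sees $s_1,\dots,s_n$, may need much less. Define the total information about $a$ versus $b$ by
$$I_n(a,b)=\sum_{i\le n}\mathbb E\,\frac{(p_{ia}-p_{ib})^2}{p_{ia}+p_{ib}}.$$
Let $v_n$ be the smallest number $v\ge1$ such that
$$\operatorname{Var}_a\Big(\sum_{i\le n}f_i(s_i)\Big)\le v\sum_{i\le n}\operatorname{Var}_a f_i(s_i)$$
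for all $a$ and all bounded measurable $f_i$. Then $\gamma_n\le v_n/n$. Conditional independence gives $v_n=1$. If each signal is conditionally independent of all but $r$ others, then $v_n\le r+1$.

**Theorem 2.**

1. *If $v_n/n=o(\eta_n^2)$ and $I_n(a,b)/v_n\to\infty$ for all $a\ne b$, then Procedure 1 recovers the state.*
2. *If signals are independent conditional on the state, then Procedure 1 recovers the state if and only if an omniscient observer can.*

Part 2 assumes none of (C1), (C3) and (C4), and does not require identical distributions. It covers, for instance, a population in which only the agents whose indices are perfect squares can distinguish two of the states. With $\eta_n=1/\log(n+2)$ for large $n$, part 1 allows any $v_n=o(n/\log^2 n)$.

### 3.2. Limits under Correlation

One might hope that part 2 holds under Assumption 1 alone. It does not, for any procedure based on these reports.

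**Proposition 1.**

1. *There is a prior satisfying (C1) and (C2) under which an omniscient observer recovers the state, while all first- and second-order reports are constant.*
2. *Fix $\pi$ and marginals $(P_{i,\theta})$. Suppose that $\tau_n(a,b)\to0$ and $\sup_i\mathrm{TV}(P_{i,a},P_{i,b})<1$ for some $a\ne b$. Then there is a prior with these marginals that satisfies Assumption 1 and under which even an omniscient observer cannot recover the state.*

Consider marginals whose average beliefs converge, as in CMP, and whose total variation distances are bounded away from one. Theorem 1, Claim 1 and Proposition 1 then give an exact characterization. The state can be recovered under every joint law satisfying Assumption 1 if and only if (C3) holds.

## 4. The Number of Second-Order Reports

### 4.1. The Worst Case

The following bound applies to procedures that see all first-order beliefs and may randomize and choose whom to ask adaptively.

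**Theorem 3.** *Let $L\ge7$ and $K=\lfloor(L-1)/2\rfloor$. There are states $a_1,\dots,a_K$ and priors $P^1,\dots,P^K$, with conditionally i.i.d. finite signals and satisfying Assumptions 1 and 2, with the following property. For every $n$, every procedure that uses at most $q$ second-order reports satisfies*
$$\frac1K\sum_{t=1}^K P^t(\text{output}=a_t\mid\omega=a_t)\le\frac{q+1}{K}.$$
*Hence a procedure that recovers the state under Assumptions 1 and 2 needs at least $\lfloor(L-3)/2\rfloor$ reports in the worst case.*

In the construction there are $K$ observed belief types, and only type $t$ gives a report that distinguishes $P^t$ from the others. These priors violate (C1).

### 4.2. The Generic Case

Such priors are exceptional. Suppose that signals are conditionally i.i.d. on a finite set $S$ with $|S|\ge2$, so that the prior is a point $p\in\Delta(\Omega\times S)$. Fix a state $\omega_1$, and ask only agent 1 for the single coordinate $\alpha_{1\omega_1}$. Output the state $b$ for which
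$$\hat A_b=\sum_{\theta\in\Omega}\mu_{1\theta}\,\frac{\sum_{i\le n}\mu_{i\omega_1}\mu_{i\theta}/\mu_{ib}}{\sum_{i\le n}\mu_{i\theta}/\mu_{ib}}$$
is closest to her answer.

**Proposition 2.** *For Lebesgue-almost every $p$, this rule is almost surely correct for all large $n$. No rule that uses only first-order beliefs recovers the state for almost every $p$.*

CMP's generic result (their Theorem 2) assumes $|S|\ge L$ and collects a second-order report from every agent.

## 5. Related Literature and Conclusions

The use of second-order beliefs to find the true state is due to Prelec, Seung and McCoy (2017). Our model, and the observation that $\alpha_i$ is approximately linear in $\mu_i$, come from CMP. With two states, $D(a,b)$ is the average belief in $a$ minus the average imputed forecast of that belief. This is the comparison behind the Surprisingly Confident rule of Wilkening, Martinie and Howe (2022).

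The closest work on having more states than signals is by Prelec and McCoy (2022) and Libgober (2021). They obtain priors from invariant distributions, in the spirit of Samet (1998), and Libgober recovers the prior even when there are more states than signals. Both assume conditionally i.i.d. signals and use each belief type's forecast of the entire distribution of types. The symmetry in our Lemma 2 is the reversibility property that underlies this line of work. Our results use only expected averages, from at most $L$ agents, who may be heterogeneous and correlated.

Kong (2024), Pan, Chen and Kong (2023), and Frongillo, Monroe, Neyman and Waggoner (2025) study a different objective, the worst-case loss of aggregating a fixed set of experts who answer additional questions.

Several of our tools are standard. Assumption 1 is a version of the vanishing average covariance condition of Pivato (2017). The condition for an omniscient observer to learn goes back to Kakutani (1948). The bounded score in Step 4 is used in robust hypothesis testing (Suresh, 2021). The parity example in Proposition 1 is well known; see Kong (2024). The reweighting in Proposition 2 is the construction behind the non-identification results cited in the Introduction.

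In sum, expected average beliefs support aggregation without any rank condition. Under conditional independence they support it whenever the signals do. We have not determined the exact worst-case number of reports, which lies between $\lfloor(L-3)/2\rfloor$ and $L$. Our guarantees hold for each fixed prior, with no uniform rate, and they assume correctly specified beliefs.

## Appendix A. Proofs from Section 2

Let $F$ be the average of the laws of $\mu_1,\dots,\mu_n$ under $P$, and let $F_\theta$ be the same average under $P_\theta$. Bayes' rule gives $dF_\theta(x)=(x_\theta/\pi_\theta)\,dF(x)$. Therefore
$$T_{b\theta}=\frac1{\pi_\theta}\int x_bx_\theta\,dF,\qquad \int\Big|\frac{x_a}{\pi_a}-\frac{x_b}{\pi_b}\Big|\,dF=2\tau_n(a,b).\tag{1}$$
Since $\int x_b\,dF=\pi_b$ and beliefs lie in $[0,1]$, we also have
$$T_{bb}\ge\pi_b,\qquad \pi_aT_{ba}=\pi_bT_{ab},\qquad |T_{\theta a}-T_{\theta b}|\le\tau_n(a,b).\tag{2}$$

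### A.1. Proof of Claim 1

For $f,g$ with values in $[-1,1]$,
$$\operatorname{Cov}(f,g)=\int_{-1}^1\!\int_{-1}^1\big[P(f>u,\,g>u')-P(f>u)P(g>u')\big]\,du\,du'.$$
So (C2) gives $\gamma_n\le(n(\epsilon)+1)/n+4\epsilon$ for every $\epsilon>0$, and $\gamma_n\to0$.

By (1) and Jensen's inequality,
$$\frac{T_{aa}-T_{ab}}{\pi_a}-\frac{T_{ba}-T_{bb}}{\pi_b}=\int\Big(\frac{x_a}{\pi_a}-\frac{x_b}{\pi_b}\Big)^2dF\ge4\tau_n(a,b)^2 .$$
Thus equal limits force $\tau_n(a,b)\to0$. Distinct limits force $\liminf\tau_n(a,b)>0$ by (2). ∎

### A.2. Four Lemmas

We now maintain Assumption 1, fix the true state $a$, and work under $P_a$. Put $\delta_n=\sqrt{\gamma_n+1/n}$. The notation $X_n=O_P(c_n)$ means that $X_n/c_n$ is bounded in probability, and "w.h.p." means with probability tending to one. Almost surely $a\in\Omega'$. By Chebyshev's inequality, $\hat\mu_b=T_{ba}+O_P(\delta_n)$ for every $b$.

Let $J$ be the set of all $i\ge1$ for which $\mu_i$ is outside the span of the earlier beliefs. It has at most $L$ elements, so $N=\max J$ is a finite random variable. For $n\ge N$, the agents asked are exactly those in $J$, and $V$ does not depend on $n$.

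**Lemma 1.** $\sup_{z\in V\cap\Delta}\|\hat Tz-Tz\|=O_P(\delta_n)$.

*Proof.* Since $T\mu_i=\mathbb E[\bar\mu(\omega)\mid s_i]$, we have
$$\alpha_i-T\mu_i=\mathbb E[\hat\mu-\bar\mu(\omega)\mid s_i].$$
By Jensen's inequality, $\mathbb E\|\alpha_i-T\mu_i\|_2^2\le L\gamma_n$. Hence $\mathbb E_a\|\alpha_i-T\mu_i\|_2^2\le L\gamma_n/\pi_a$ for each fixed $i$.

Given $\epsilon>0$, choose $M$ with $P_a(N>M)<\epsilon$. On $\{N\le M\}$, the maximum of $\|\alpha_i-T\mu_i\|$ over $i\in J$ is at most the sum over $i\le M$. So this maximum is $O_P(\delta_n)$.

For $n\ge N$, the coordinates of points of $V\cap\Delta$ in the basis $(\mu_i)_{i\in J}$ are bounded by a finite random variable that does not depend on $n$. The lemma follows by linearity. ∎

**Lemma 2.** *For every $b\neq a$,*
$$D(a,b)\ge\tfrac12\pi_a^2\pi_b^2\,T_{ba}\,\tau_n(a,b)^2-O_P(\delta_n).$$

*Proof.* For $x\in\Delta$, let
$$d(x)=\frac{x_a(Tx)_b-x_b(Tx)_a}{x_a+x_b}.$$
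Since $Tx\in\Delta$, we have $|d|\le1$. Lemma 1 and the definition of $\gamma_n$ give $D(a,b)=\int d\,dF_a+O_P(\delta_n)$. It remains to bound the integral.

By (1), $Tx=\int W(x,y)\,y\,dF(y)$, where $W(x,y)=\sum_\theta x_\theta y_\theta/\pi_\theta$ is symmetric. Write $m=x_a+x_b$ and $r=x_a/m$, and define $m',r'$ in the same way from $y$. Then $x_ay_b-x_by_a=mm'(r-r')$. Exchanging $x$ and $y$ and averaging,
$$\pi_a\int d\,dF_a=\iint W\,mm'\,r(r-r')\,dF\,dF=\frac12\iint W\,mm'(r-r')^2\,dF\,dF .$$
Moreover,
$$W\ge x_ay_a+x_by_b=mm'\big(rr'+(1-r)(1-r')\big)\ge mm'\,r'(1-r').$$
Using $m'^2r'(1-r')=y_ay_b$ and $m(r-r')=x_a-r'm$, we obtain
$$\pi_a\int d\,dF_a\ge\frac12\Big(\int y_ay_b\,dF\Big)\inf_t\int(x_a-tm)^2\,dF.\tag{3}$$
The first integral on the right equals $\pi_aT_{ba}$.

For the second, fix $t$. Put $B=\int|x_a-tm|\,dF$ and $t_0=\pi_a/(\pi_a+\pi_b)$. Then
$$B\ge\Big|\int(x_a-tm)\,dF\Big|=|t-t_0|\int m\,dF .$$
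The triangle inequality and (1) now give
$$2B\ge\int|x_a-t_0m|\,dF=\frac{\pi_a\pi_b}{\pi_a+\pi_b}\,2\tau_n(a,b)\ge2\pi_a\pi_b\tau_n(a,b).$$
Hence $\int(x_a-tm)^2dF\ge B^2\ge\pi_a^2\pi_b^2\tau_n(a,b)^2$. Substitute this into (3). ∎

**Lemma 3.** *There is a random variable $\kappa>0$, not depending on $n$, such that w.h.p. $h(b)\ge\kappa$ for all $b\in\Omega'$. For the true state, $h(a)^2-2L\hat\mu_a\le O_P(\delta_n)$.*

*Proof.* If $b\in\Omega'$, then $\mu_{1b}>0$. So some vertex of $V\cap\Delta$ has $z_b>0$, and $h(b)$ is well defined.

For $n\ge N$ the polytope $V\cap\Delta$ is fixed. Let $\zeta>0$ be the smallest positive coordinate of any of its vertices. A vertex with $z_b>0$ satisfies $(Tz)_b\ge z_bT_{bb}\ge\zeta\pi_b$, by (2). By Lemma 1, the first assertion holds with $\kappa=\frac12\zeta\min_\theta\pi_\theta$.

For the second assertion, define the linear function $\varphi(x)=\sum_\theta x_\theta\pi_a/\pi_\theta$. Then
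$$\mathbb E_a\frac{\varphi(\mu_i)}{\mu_{ia}}=\sum_\theta\mathbb E_a\frac{p_{i\theta}}{p_{ia}}=\sum_\theta P_\theta(p_{ia}>0)\le L .$$
By Markov's inequality, each agent satisfies $\varphi(\mu_i)\le2L\mu_{ia}$ with probability at least $1/2$. By Assumption 1, w.h.p. at least one of the first $n$ agents does.

That agent's belief is a convex combination of vertices of $V\cap\Delta$. So some vertex $z$ satisfies $\varphi(z)\le2Lz_a$. Since $\varphi(z)>0$, this vertex has $z_a>0$.

By (1) and Cauchy–Schwarz,
$$T_{a\theta}^2\le\frac{(\pi_aT_{aa})(\pi_\theta T_{\theta\theta})}{\pi_\theta^2}\le T_{aa}\frac{\pi_a}{\pi_\theta}.$$
Therefore
$$(Tz)_a^2\le\sum_\theta z_\theta T_{a\theta}^2\le T_{aa}\,\varphi(z)\le2LT_{aa}.$$
By Lemma 1, w.h.p. $0<h(a)\le\sqrt{2LT_{aa}}+O_P(\delta_n)$. Square this and use $T_{aa}=\hat\mu_a+O_P(\delta_n)$. ∎

**Lemma 4.** *We have $\ell(a)=O_P(\delta_n)$. For every $b\ne a$,*
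$$\mathbf 1\{b\in R\}\,\tau_n(a,b)^2=O_P(\delta_n+\eta_n).$$

*Proof.* Lemma 2 gives $D(b,a)=-D(a,b)\le O_P(\delta_n)$. Together with Lemma 3 and $\ell\ge0$, this proves the first assertion.

On the event $b\in R$ we have $\ell(b)\le\ell(a)+\eta_n=O_P(\delta_n+\eta_n)$. By Lemma 3, $2L\hat\mu_b\ge\kappa^2-\ell(b)$ outside an event of vanishing probability. Hence $T_{ba}\ge\kappa^2/(4L)$, again outside such an event. Lemma 2 and $D(a,b)\le\ell(b)$ then give
$$\frac{\pi_a^2\pi_b^2\kappa^2}{8L}\,\tau_n(a,b)^2\le O_P(\delta_n+\eta_n).$$
Since $\kappa>0$ does not depend on $n$, the second assertion follows. ∎

### A.3. Proof of Theorem 1

For $b\neq a$, Assumption 2 keeps $\tau_n(a,b)$ bounded away from zero for large $n$, while $\delta_n+\eta_n\to0$. Lemma 4 therefore gives $P_a(b\in R)\to0$. The shortlist is nonempty, so $R=\{a\}$ w.h.p. The agents asked in Step 2 hold a basis of $V$, so there are $\dim V$ of them. ∎

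## Appendix B. Proofs from Section 3

### B.1. Proof of Theorem 2

**Part 1.** Here $\delta_n\le\sqrt{2v_n/n}=o(\eta_n)$, so Assumption 1 holds. By Lemma 4, w.h.p. $\ell(a)\le\eta_n$, and hence $a\in R$. At most one state can beat all the others. It therefore suffices to show, for each $b\ne a$, that
$$P_a(b\in R\text{ and }a\text{ does not beat }b)\to0.\tag{4}$$

*The prior odds.* On the event $b\in R$, Lemma 4 gives $\tau_n(a,b)=O_P(\eta_n^{1/2})$. By (2),
$$\frac{T_{aa}}{\pi_a}\ge1,\qquad\Big|\frac{T_{aa}}{\pi_a}-\frac{T_{ba}}{\pi_b}\Big|=\frac{|T_{aa}-T_{ab}|}{\pi_a}\le\frac{\tau_n(a,b)}{\pi_a}.$$
So on this event
$$\rho:=\frac{\hat\mu_b/\pi_b}{\hat\mu_a/\pi_a}=1+O_P(\eta_n^{1/2}).$$

*The effect of estimating the odds.* The $i$th term in Step 4 equals
$$\frac{\rho p_{ia}-p_{ib}}{\rho p_{ia}+p_{ib}}=\tanh\Big(\frac12\log\frac{\rho p_{ia}}{p_{ib}}\Big).$$
It differs from $\psi_i=(p_{ia}-p_{ib})/(p_{ia}+p_{ib})$ by at most $\frac12|\log\rho|$. Thus, on the event $b\in R$, the sum in Step 4 differs from $\sum_{i\le k_n}\psi_i$ by $O_P(k_n\eta_n^{1/2})=O_P(\eta_n^{1/6})$.

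*The test with known odds.* Let $\iota_i$ be the $i$th term of $I_n(a,b)$. Since $\mathbb E[(p_{ia}+p_{ib})\psi_i]=\mathbb E[p_{ia}-p_{ib}]=0$,
$$\mathbb E_a\psi_i=\tfrac12\mathbb E[(p_{ia}-p_{ib})\psi_i]=\tfrac12\iota_i,\qquad
\mathbb E_a\psi_i^2\le\mathbb E[(p_{ia}+p_{ib})\psi_i^2]=\iota_i .$$
Chebyshev's inequality gives
$$P_a\Big(\sum_{i\le k}\psi_i\le\tfrac14I_k(a,b)\Big)\le\frac{16\,v_k}{I_k(a,b)}.$$
Take $k=k_n\to\infty$. The right side tends to zero, and $I_{k_n}(a,b)\to\infty$ because $v_k\ge1$. This proves (4).

**Part 2.** An omniscient observer can compute the reports and run Procedure 1, which gives one direction.

Conversely, suppose that an omniscient observer recovers the state. Since $v_n=1$ and $n\eta_n^2\to\infty$, we again have $a\in R$ w.h.p. Fix $b\neq a$, and let $A_i=\mathbb E\sqrt{p_{ia}p_{ib}}$.

The total variation distance between the laws of $(s_1,\dots,s_n)$ in states $a$ and $b$ tends to one. By independence, it is at most $(1-\prod_{i\le n}A_i^2)^{1/2}$. Hence $\prod_iA_i=0$, which leaves two cases.

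- Some $A_i$ is zero. Then $\mu_{ib}=0$ almost surely under $P_a$. So $b\notin\Omega'$ for $n\ge i$, and (4) holds.
- We have $\sum_i(1-A_i)=\infty$. Since $\iota_i\ge\mathbb E(\sqrt{p_{ia}}-\sqrt{p_{ib}})^2=2(1-A_i)$, it follows that $I_n(a,b)\to\infty$. The argument of part 1 gives (4). ∎

### B.2. Proof of Proposition 1

**Part 1.** Let $\omega$ be uniform on $\{0,1\}$. Let $s_1,s_3,\dots$ be independent fair bits, independent of $\omega$, and set $s_{2j}=s_{2j-1}+\omega \pmod 2$. Given the state, each signal is a fair bit and is independent of all but one of the others. So (C1) and (C2) hold. Every report equals $(\frac12,\frac12)$, whereas $s_1$ and $s_2$ together reveal the state.

**Part 2.** Let $t_i=\mathrm{TV}(P_{i,a},P_{i,b})$. There are probability measures $H_i$ and $G_{i,\theta}$ with
$$P_{i,\theta}=(1-t_i)H_i+t_iG_{i,\theta}\qquad\text{for }\theta\in\{a,b\}.$$
In either of these two states, draw independently a uniform $U\in(0,1)$ and, for all $i$, variables $X_i\sim H_i$ and $Y_i\sim G_{i,\theta}$. Set $s_i=Y_i$ if $U<t_i$, and $s_i=X_i$ otherwise. In all other states let the signals be independent.

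The marginals are as required. For $|f_i|\le1$, the average $\frac1n\sum_i(f_i(s_i)-f_i(X_i))$ is bounded by $2$ and has absolute mean at most $2\tau_n(a,b)$. The $X_i$ are independent, so $\gamma_n\le2/n+8\tau_n(a,b)\to0$.

With probability $1-\sup_it_i>0$ we have $U\ge\sup_i t_i$, and then $s_i=X_i$ for all $i$. On this event the signals have the same law in states $a$ and $b$. So for every rule, the error probabilities in these two states sum to at least $1-\sup_it_i$. ∎

## Appendix C. Proofs from Section 4

### C.1. Proof of Theorem 3

**Step 1: The priors.** The states are $a_1,\dots,a_K$, $b_1,\dots,b_K$ and $*$. If $L$ is even, add one more state that is always revealed by a signal of its own. It plays no further role.

For *ordinary* signals $x\in\{1,\dots,K\}$, put
$$\nu_{a_u}(x)=2-\mathbf 1\{x=u\},\qquad \nu_{b_u}(x)=1-\mathbf 1\{x=u\},\qquad \nu_*(x)=0 .$$
These weights sum over states to $Z=3K-2$. Let $w=1/(20K^2)$ and $\xi=w/(2Z)$. To define $P^t$, use the following parameters, where $u\ne t$:

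| $\theta$ | $a_t$ | $a_u$ | $b_t$ | $b_u$ |
|---|---|---|---|---|
| $w_\theta$ | $1/K$ | $w$ | $(5K-4)w$ | $w$ |
| $\lambda_\theta$ | $0$ | $\xi/2$ | $\xi$ | $2\xi$ |

Give each state $\theta\ne*$ the unnormalized prior weight $1/w_\theta$, and set
$$P^t(x\mid\theta)=w_\theta\,\frac{\nu_\theta(x)}{\nu_{a_t}(x)}.$$
In state $a_t$ the signal is uniform over the ordinary signals. In each state $\theta\notin\{a_t,*\}$, the ordinary signals have total probability at most $2Kw_\theta\le1/2$. The remaining probability $g_\theta\ge1/2$ goes to a new signal $\sigma_\theta$.

State $*$ generates only these new signals. Give the pair $(*,\sigma_\theta)$ the unnormalized weight $(g_\theta/w_\theta)(g_\theta/\lambda_\theta-1)$, which is positive. Finally, normalize all the weights.

The posterior after an ordinary signal $x$ is $\nu(x)/Z$, whatever $t$ is. The posterior after $\sigma_\theta$ puts probability $\lambda_\theta/g_\theta$ on $\theta$ and the rest on $*$. Distinct states have distinct signal distributions. With conditionally i.i.d. signals, Assumptions 1 and 2 therefore hold.

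**Step 2: Only type $t$ detects $P^t$.** Consider an agent with ordinary signal $x$. Let $G(y)$ be her probability that another agent has the ordinary signal $y$. Let $A^t(x)$ be her expectation of that agent's belief. For $\theta\ne*$,
$$Z\,A^t(x)_\theta=\sum_{y=1}^KG(y)\,\nu_\theta(y)+\nu_\theta(x)\lambda_\theta.\tag{5}$$

Suppose that $x,t,u$ are distinct. Then
$$Z\,[G(u)-G(t)]=\sum_{\theta\neq *} w_\theta\,\nu_\theta(x)\Big[\tfrac12\nu_\theta(u)-\nu_\theta(t)\Big].$$
The terms of this sum are as follows.

- The states $a_t,a_u,a_x$ contribute $0$, $-3w$ and $-w$. Each of the other $K-3$ states $a_y$ contributes $-2w$.
- The states $b_t,b_u,b_x$ contribute $(5K-4)w/2$, $-w$ and $0$. Each of the other $K-3$ states $b_y$ contributes $-w/2$.

The total is $w/2$, so $G(u)-G(t)=\xi$. By (5),
$$Z\,[A^t(x)_{a_t}-A^t(x)_{a_u}]=\xi+2(\lambda_{a_t}-\lambda_{a_u})=0,$$
$$Z\,[A^t(x)_{b_t}-A^t(x)_{b_u}]=\xi+\lambda_{b_t}-\lambda_{b_u}=0.$$

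Exchanging the labels $t$ and $u$ turns $P^t$ into $P^u$ and fixes $x$. So $A^u(x)$ is obtained from $A^t(x)$ by exchanging these two pairs of equal coordinates. Hence $A^t(x)$ has a common value $A(x)$ for all $t\ne x$. The agent's report is $\frac1n\nu(x)/Z+(1-\frac1n)A^t(x)$, so it too is the same for all $t\ne x$.

**Step 3: Counting.** Under $P^t$ and in state $a_t$, the agents' signals are i.i.d. uniform on the ordinary signals, for every $t$. Fix these signals and the procedure's randomness. Run the procedure with all answers computed from $A(\cdot)$. It asks agents of at most $q$ types and names one state.

If $t$ is not one of those types, the run under $P^t$ is identical. So the output equals $a_t$ under $P^t$ for at most $q+1$ values of $t$. Averaging gives the stated bound. Recovery under all $K$ priors therefore requires $q\ge K-1$. ∎

### C.2. Proof of Proposition 2

Almost every $p$ has full support. Write $\mu(y)$ for the posterior after signal $y$. Suppose that the state is $a$ and that $s_1=x$. By the strong law of large numbers, $\hat A_b$ converges almost surely to
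$$A_{ab}(x)=\sum_\theta\mu_\theta(x)\sum_y Q_\theta(y)\,\mu_{\omega_1}(y),\qquad Q_\theta(y)\propto p(y\mid\theta)\,\frac{p(y\mid a)}{p(y\mid b)},$$
where each $Q_\theta$ is a probability distribution on $S$. The report $\alpha_{1\omega_1}$ converges to $A_{aa}(x)$.

For $b\ne a$, the difference $A_{ab}(x)-A_{aa}(x)$ is a rational function of $p$. It suffices to show that it is not identically zero. Its zero set is then null, and there are only finitely many triples $(a,b,x)$.

Choose any full-support $\pi$ and distinct numbers $q_\theta\in(0,1)$, with $q_{\omega_1}$ the largest. Let signal 1 have probability $q_\theta$ in state $\theta$, and spread the remaining probability equally over the other signals. Then $\mu_{\omega_1}(y)$ is constant over $y\ne1$ and strictly larger at $y=1$.

Passing from $p(\cdot\mid\theta)$ to $Q_\theta$ multiplies the odds of signal 1 by
$$\frac{q_a(1-q_b)}{q_b(1-q_a)}\ne1 .$$
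This factor is the same for every $\theta$. All the inner sums in $A_{ab}(x)$ therefore move strictly in the same direction, and $A_{ab}(x)\ne A_{aa}(x)$. This proves the first assertion.

For the second, fix $a\ne b$ and define
$$p'(\theta,y)\propto p(\theta,y)\,\frac{p(a,y)}{p(b,y)}.$$
The priors $p$ and $p'$ give the same posterior after every signal, and $p'(\cdot\mid b)=p(\cdot\mid a)$. So no rule based on first-order beliefs recovers the state under both.

The map $p\mapsto p'$ is a diffeomorphism of the open simplex, whose inverse is obtained by exchanging $a$ and $b$. It therefore preserves null sets. A rule that succeeded for almost every prior would succeed under both $p$ and $p'$ for some $p$, which is impossible. ∎
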